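# The Texan conjecture in every dimension, by merging digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis, Leykekhman and Urbański proved, with computer assistance, that complex continued fractions with digits in ℕ+iℤ have full dimension spectrum. We prove this for every 1-separated set of digits in {Re z ≥ 1} that is stable under z ↦ z+1. We also prove it for continued fractions in ℝⁿ, for every n and every 1-separated additive semigroup of digits. In each case every intermediate dimension is attained by continuum many subsystems. The proofs use no computer.

## 1. Introduction

Write x = (x₁,x′) ∈ ℝ×ℝⁿ⁻¹ and identify a real number a with (a,0). Put

$$H=\{x:x_1\ge1\},\qquad X=\{x:|x|^2\le x_1\}=\overline B(\tfrac12,\tfrac12),\qquad \iota x=x/|x|^2 .$$

Fix an orthogonal map O of ℝⁿ that fixes the first axis pointwise. For e ∈ H, the map

$$\phi_e(x)=O\,\iota(e+x)$$

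sends X into X.

A *digit set* is a nonempty set D ⊂ H whose distinct points are at distance at least 1. For F ⊂ D, let J_F be the set of limits of φ_{e₁}∘⋯∘φ_{e_k}(0) as k → ∞, with all e_j ∈ F. Put h(F) = dim_H J_F. The *dimension spectrum* of D is {h(F) : F ⊂ D}. It is *full* if it equals [0,h(D)].

The standard digit sets are E_n = ℕ×ℤⁿ⁻¹.

- For n = 1 we get the usual continued fractions.
- For n = 2 with O complex conjugation, φ_e(z) = 1/(e+z). These are the *complex continued fractions* of [MU].
- For O = I we get the *n-dimensional continued fractions* studied in [CLUW1, CU].

### Previous results

Kesseböhmer and Zhu [KZ] proved that ℕ has full spectrum. This settled the Texan conjecture of Hensley and of Mauldin and Urbański.

Chousionis, Leykekhman and Urbański [CLU1, Theorem 1.4] proved that the complex continued fractions with digit set E₂ have full spectrum. Their proof is computer assisted. They also defined *strong full spectrum*, meaning that every tail of some enumeration of the alphabet has full spectrum. For E₂ they proved fullness only for the whole alphabet and for sufficiently remote tails [CLU1, Theorem 7.2].

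Fullness was later proved for arithmetic progressions, primes and squares [CLU2], and, again by computer, for the Apollonian gasket [CLUW2]. Chitanga, Lemmens and Nussbaum [CLN] proved it for sets {a₁<a₂<⋯} ⊂ ℕ with a₁ ≥ 2 and a_{j+k} ≤ a_j a_k, and for q-th powers with q ≤ 5.

For E_n with n ≥ 3, the general theory of [CLU1] shows that the spectrum contains [0,n/2] and that sufficiently remote tails have full spectrum. To our knowledge, fullness of E_n itself was not known for any n ≥ 3.

### New results

Say that D has the **Texan property** if for every t ∈ (0,h(D)) there are continuum many F ⊂ D with h(F) = t. This implies full spectrum, since a singleton and D give the two endpoints.

**Theorem A.** *Let n = 2, and let O be complex conjugation or the identity. Every digit set D with D+1 ⊂ D has the Texan property.*

No lattice structure or density is assumed. The theorem covers ℕ, ℕ+iℤ, and every union of right-infinite horizontal rays in ℕ+iℤ. It covers the Eisenstein integers in H. It also covers the digit sets {j+kτ : j,k ∈ ℕ}, with Re τ ≥ 0 and Im τ ≥ 1, of the generalized complex continued fractions of [IOS].

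**Theorem B.** *Let n ≥ 1 be arbitrary. A digit set D ⊂ ℝⁿ has the Texan property in each of the following cases.*

1. *O = I and D+D ⊂ D.*
2. *O is arbitrary, D+D ⊂ D, and e₁ ≥ √2 for all e ∈ D.*
3. *O is arbitrary, D+1 ⊂ D, and |e| ≥ 2 for all e ∈ D.*

**Corollary C.** *Consider the complex continued fractions on E₂, or the n-dimensional continued fractions on E_n for any n. Enumerate the digits so that sup_X‖Dφ_e‖ is nonincreasing. Then every tail of the enumeration, including the whole alphabet, has the Texan property. In particular, these systems have strong full spectrum.*

Some hypothesis on D is needed: Section 5 gives cofinite subsets of E_n whose spectrum has a gap. We do not know whether the condition |e| ≥ 2 in Theorem B(3) can be dropped when n ≥ 3.

### Method

We select digits greedily, as in [KZ, Theorem 2.2], but along a well-order that need not have the order type of ℕ. The difficulty is to show that a rejected digit e can be compensated by later digits.

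We do this by *merging* each occurrence of e with the digit f that follows it. For O = I, replacing the pair e,f by the single digit e+f never increases the continuant of a word. This holds in every dimension and loses no distortion constant. The closest antecedent we know is the one-dimensional submultiplicativity criterion of [CLN] quoted above.

Our proofs are independent of the computations in [CLU1]. This may be of some use. In the February 2018 preprint, the formula for ‖φ′_ω‖_∞ used in those computations gives the minimum of |φ′_ω| rather than the maximum: for ω = 1 it gives 1/4 instead of 1. We have not checked later versions.

## 2. Continuants and pressure

For a word ω = e₁…e_k with letters in H, put φ_ω = φ_{e₁}∘⋯∘φ_{e_k}. For p₁ > −1 define

$$Q_\omega(p)=\|D\phi_\omega(p)\|^{-1/2},\qquad q(\omega)=Q_\omega(0),\qquad y_\omega=\phi_\omega(0)\in X .$$

The empty word gives the identity map. We have Q_g(p) = |g+p| for a letter g, and Q_{αβ}(p) = Q_α(φ_β p) Q_β(p). When n = 1, q is the classical continuant.

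Put W(u,v) = |v|·|u+Oιv|. Expanding gives W² = |u|²|v|² + 2⟨u,Ov⟩ + 1. Hence

$$W(u,v)=|u|\,|O^{-1}\iota u+v|, \tag{1}$$

$$W(u,v)^2=|u+Ov|^2+(|u|^2-1)(|v|^2-1). \tag{2}$$

In particular, W(u,v) ≥ u₁+v₁ for u,v ∈ H.

**Lemma 1.** *For every word α there is x_α ∈ X such that, for all e,f,g ∈ H and all words β,*

$$q(\alpha g\beta)=q(\alpha)q(\beta)\,|x_\alpha+g+y_\beta|, \tag{3}$$

$$q(\alpha ef\beta)=q(\alpha)q(\beta)\,W(x_\alpha+e,\;f+y_\beta). \tag{4}$$

*Moreover, for all words α, β, ω,*

$$\tfrac12 q(\alpha)q(\beta)\le q(\alpha\beta)\le 2q(\alpha)q(\beta), \tag{5}$$

$$q(\omega)^2\ge \tfrac13\,(13/5)^{|\omega|}. \tag{6}$$

*Proof.* We show by induction on α that Q_{αg}(p) = q(α)|x_α+g+p| for all g and p. For the empty word take x_α = 0.

Suppose the formula holds for α, and put u = x_α+e. Then q(αe) = q(α)|u|. By the chain rule and (1),

$$Q_{\alpha ef}(p)=q(\alpha)\,W(u,f+p)=q(\alpha e)\,|O^{-1}\iota u+f+p| .$$

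So we may take x_{αe} = O⁻¹ιu, which lies in X because u ∈ H. Setting p = y_β gives (3) and (4).

For p ∈ X and u = x_α+g, we have Q_{αg}(p)/Q_{αg}(0) = |u+p|/|u|. Both |u| and |u+p| are at least 1, and |p| ≤ 1. So this ratio lies in [1/2,2], and (5) follows.

Finally put ψ(p) = 1+2p₁, so that 1 ≤ ψ ≤ 3 on X. For p ∈ X and v = f+p,

$$Q_f(p)^2\,\psi(\phi_fp)=|v|^2+2v_1\ge(1+p_1)^2+2(1+p_1)\ge\tfrac{13}5\,\psi(p).$$

The difference in the last inequality is (p₁−3/5)²+1/25. Iterating from p = 0 gives (6). ∎

For t > 0 and a subset F of a digit set, put

$$Z_k(F)=\sum_{\omega\in F^k}q(\omega)^{-2t},\qquad Z(F)=\sum_{k\ge0}Z_k(F).$$

By (5), the sequence 4ᵗZ_k is submultiplicative and 4⁻ᵗZ_k is supermultiplicative. So λ(F) = λ_t(F) = lim Z_k(F)^{1/k} exists in [0,∞], and

$$4^{-t}\lambda(F)^k\le Z_k(F)\le4^t\lambda(F)^k. \tag{7}$$

The only outside result we use is Bowen's formula [MU, Theorem 3.15]. It states that the Hausdorff dimension of the limit set of a conformal iterated function system is the infimum of the t at which the pressure is negative.

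As usual, we apply it to the two-fold compositions φ_{ef} with e,f ∈ F. They satisfy the open set condition because the open balls e+Int X are disjoint. By (1), W(u,v) ≥ |u|v₁+u₁/|u| ≥ 2√(u₁v₁) whenever u₁,v₁ > 0. So on the ball B(1/2,3/4) these maps have derivative at most 1/3, and they send that ball into itself. The formula for Q_{αg} gives bounded distortion there. Their pressure is 2 log λ_t(F), so

$$h(F)=\inf\{t>0:\lambda_t(F)<1\}. \tag{8}$$

**Lemma 2.** *Fix t > 0 and put C = 64ᵗ.*

- (a) *Z(F) = ∞ if and only if λ(F) ≥ 1.*
- (b) *λ(F) is the supremum of λ(F₀) over the finite sets F₀ ⊂ F.*
- (c) *If F and G are disjoint and S = Σ_{g∈G}|g|^{−2t}, then λ(F)+C⁻¹S ≤ λ(F∪G) ≤ λ(F)+CS.*
- (d) *If F has N elements and λ(F) ≥ 1, then N ≥ (13/5)ᵗ.*
- (e) *If λ(F) = 1, then h(F) = t. If t < h(F), then λ(F) > 1.*

*Proof.* Parts (a) and (b) follow from (7), using monotone convergence of Z_k for (b).

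Part (c) is a version of [KZ, Lemma 2.1]. By (5), the ratio q(αgβ)/(|g| q(αβ)) lies in [1/8,8]. Delete the letters of G from a word one at a time. This shows that Z_k(F∪G) lies between the two sums

$$\sum_{j=0}^k\binom kj\,(C^{\mp1}S)^j\,Z_{k-j}(F).$$

Now apply (7) and take k-th roots.

Part (d) follows from (6). So does the inequality λ_{t+ε} ≤ (5/13)^ε λ_t, which together with (8) gives (e). ∎

## 3. Merging and greedy selection

Throughout this section, D is a digit set and t > 0 is fixed.

**Lemma 3 (merging).** *Let F, {e} and M be disjoint subsets of D, and put F⁺ = F∪{e}. Suppose that*

$$\sum_{f\in F^+}W(x+e,\,f+y)^{-2t}\ \le\ \sum_{g\in M}|x+g+y|^{-2t}\qquad\text{for all }x,y\in X. \tag{9}$$

*Then Z(F⁺) ≤ 2Z(F∪M). In particular, λ(F⁺) ≥ 1 implies λ(F∪M) ≥ 1.*

*Proof.* Call a letter of F a *short block*, and a word ef with f ∈ F⁺ a *long block*. Read from left to right, every word over F⁺ is uniquely a concatenation of blocks, possibly followed by a single e. By (3), appending e does not decrease q. So Z(F⁺) is at most twice the sum of q^{−2t} over all concatenations of blocks.

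Fix the number of blocks and the positions of the long ones. Choose one long position and hold the entries in all other positions fixed. Let α and β be the words to its left and right. By (3), (4) and (9),

$$\sum_{f\in F^+}q(\alpha ef\beta)^{-2t}\le\sum_{g\in M}q(\alpha g\beta)^{-2t}.$$

This holds for arbitrary α and β. We may therefore replace the long blocks by letters of M, one position at a time, without decreasing the total sum.

We end with the sum over those words over F∪M that have the given number of letters and whose M-letters occupy exactly the chosen positions. Summing over all lengths and position sets gives Z(F∪M). The last assertion follows from Lemma 2(a). ∎

**The greedy procedure.** Let P,U ⊂ D be disjoint, with λ(P) < 1 < λ(P∪U). Let ≺ be a well-order on U. We accept or reject each e ∈ U by transfinite recursion. Let F_e be the union of P and the accepted digits preceding e. Accept e if and only if λ(F_e∪{e}) < 1. The *output* F is the union of P and all accepted digits.

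**Lemma 4.** *Every finite subset of the output F has λ < 1, and λ(F) ≤ 1. Moreover, one of the following holds.*

- *Infinitely many digits are rejected, and λ(F) = 1.*
- *There is a last rejected digit e. Then λ(F_e∪{e}) ≥ 1 and F = F_e ∪ {g ∈ U : g ≻ e}.*

*Proof.* A finite subset of F lies either in P or in F_e∪{e}, where e is its last accepted digit. So it has λ < 1, and Lemma 2(b) gives λ(F) ≤ 1. Since λ(P∪U) > 1, some digit is rejected.

If only finitely many digits are rejected, the second alternative holds. Otherwise the rejected digits are unbounded, since D is separated. Each rejected e satisfies 1 ≤ λ(F)+C|e|^{−2t} by Lemma 2(c). Hence λ(F) = 1. ∎

**Proposition 5.** *Let 0 < t < h(D), and let ≺ be a well-order on D. Assume the following two conditions.*

- **(M)** *Whenever e ∈ D, F ⊂ {f ∈ D : f ≺ e} and λ(F∪{e}) ≥ 1, some proper subset M of {g ∈ D : g ≻ e} satisfies (9).*
- **(N)** *There is K such that for each e ∈ D there are three distinct g ∈ D with |g| > |e| and |g−e| ≤ K.*

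*Then there are continuum many F ⊂ D with λ(F) = 1, and hence with h(F) = t.*

*Proof. Step 1: one solution.* By Lemma 2(e) we can run the greedy procedure with P = ∅ and U = D. Call the output F.

Suppose there is a last rejected digit e. Condition (M) and Lemma 3 give a set M with λ(F_e∪M) ≥ 1, and F properly contains F_e∪M. Lemma 2(c) then gives λ(F) > 1, a contradiction. So infinitely many digits are rejected, and λ(F) = 1.

*Step 2: continuum many solutions.* Choose L > 2 so large that

$$2\,\bigl(1+K/(L-2)\bigr)^{-2t}\ge1 .$$

Put P₀ = {f ∈ F : |f| ≤ L} and U₀ = {g ∈ D : |g| > L}. The set P₀ is finite, so λ(P₀) < 1. The set P₀∪U₀ properly contains F, so λ(P₀∪U₀) > 1. Choose a finite G ⊂ P₀∪U₀ with λ(G) > 1.

Next choose an infinite R ⊂ U₀∖G whose points are more than 2K apart, and so sparse that

$$\lambda(P_0)+C\sum_{g\in R}|g|^{-2t}<1 .$$

Given any R′ ⊂ R, run the greedy procedure with P = P₀∪R′ and U = U₀∖R, ordering U by nondecreasing norm. This is allowed, because λ(P) < 1 by Lemma 2(c) and G ⊂ P∪U. Call the output F′.

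We claim that λ(F′) = 1. By Lemma 4 we may assume that there is a last rejected digit e. At most one of the three digits given by (N) lies in R. So two of them, g₁ and g₂, lie in U and come after e.

For x,y ∈ X we have |x+e+y| ≥ L−2. The choice of L therefore gives

$$|x+g_1+y|^{-2t}+|x+g_2+y|^{-2t}\ge|x+e+y|^{-2t}.$$

Using (3) to replace the occurrences of e one at a time, we obtain

$$Z(F')\ge Z(F'_e\cup\{g_1,g_2\})\ge Z(F'_e\cup\{e\})=\infty .$$

Thus λ(F′) ≥ 1, which proves the claim. Since F′∩R = R′, different sets R′ give different outputs. ∎

## 4. Proofs of Theorems A and B

Fix t ∈ (0,h(D)). We verify the two conditions of Proposition 5.

### Condition (N)

If D+1 ⊂ D, take e+1, e+2 and e+3.

Suppose instead that D+D ⊂ D. The closure of {e/|e| : e ∈ D} is compact. It is covered by the open sets {θ : ⟨θ,a⟩ > 0} with a ∈ D. So there is a finite D₀ ⊂ D such that each e ∈ D has ⟨e,a⟩ > 0 for some a ∈ D₀. Take e+a, e+2a and e+3a.

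### The order and notation for (M)

The *layer* of a digit e is ⌊e₁⌋. Order D first by layer, and within each layer by |e′|, breaking ties arbitrarily. This is a well-order because bounded subsets of D are finite.

Fix e and F as in (M), and put F⁺ = F∪{e} and m = ⌊e₁⌋. Then

$$1\le f_1<m+1\qquad\text{for all } f\in F^+. \tag{10}$$

Each set M constructed below lies in layers greater than m and has bounded first coordinates. The first coordinates of D are unbounded. So M is automatically a proper subset of {g ∈ D : g ≻ e}, and only (9) has to be checked.

For x,y ∈ X and f ∈ F⁺, write

$$u=x+e,\qquad v=f+y,\qquad W=W(u,v),$$

$$b=|u'|,\qquad d=|v'|,\qquad \xi=|x'|,\qquad A=|u|^2-1,\qquad B=|v|^2-1 .$$

Then A ≥ b², B ≥ d², ξ ≤ 1/2 and ξ² ≤ x₁.

### Theorem B(1) and B(2)

Take M = e+F⁺ ⊂ D. Since x+(e+f)+y = u+v, inequality (9) holds term by term once W ≥ |u+v|.

If O = I, this is immediate from (2). In case (2) of the theorem, A ≥ 1+b² ≥ 2b and likewise B ≥ 2d. So identity (2) gives

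$$W^2-|u+v|^2=AB+2\langle u,Ov-v\rangle\ge AB-4bd\ge0 .\qquad∎$$

### Merging along a ray

From now on D+1 ⊂ D, and we merge the pair e,f into f+m. Put

$$z=x+(f+m)+y,\qquad \Delta=|z|^2-W^2 .$$

We have 0 < z₁ ≤ u₁+v₁ and |z′| ≤ ξ+d. Also |u+Ov|² ≥ (u₁+v₁)²+(b−d)². Hence (2) gives

$$\Delta\le(\xi+d)^2-(b-d)^2-AB. \tag{11}$$

### Theorem B(3)

Take M = F⁺+m ⊂ D. Since |e| ≥ 2 and e₁ ≥ 1,

$$|u|\ge|e+\tfrac12|-\tfrac12\ge\tfrac12(\sqrt{21}-1)>\sqrt3 .$$

The same bound holds for |v|, so A,B ≥ 2. By (11),

$$\Delta\le(\tfrac12+\sqrt B)^2-2B\le0,$$

because (√2−1)√B ≥ 2−√2 > 1/2. So (9) holds term by term. ∎

### Theorem A

Here Δ can be positive. We compensate by assigning four digits to each f:

$$M=\{f+km:\ f\in F^+,\ k=1,2,3,4\}\subset D .$$

By (10), distinct pairs (f,k) give distinct digits. So it suffices to show

$$\sum_{k=0}^3|z+km|^{-2t}\ge W^{-2t}.$$

Both |z| and W are at least m+1. If δ ≥ 0 is an upper bound for Δ, then

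$$|z+km|\le|z|\Bigl(1+\frac{km}{m+1}\Bigr),\qquad \frac{|z|^2}{W^2}\le1+\frac{\delta}{(m+1)^2}.$$

It is therefore enough to prove

$$\sum_{k=0}^3\Bigl(1+\frac{km}{m+1}\Bigr)^{-2t}\ \ge\ \Bigl(1+\frac{\delta}{(m+1)^2}\Bigr)^{t}. \tag{12}$$

The left side decreases in t and the right side is nondecreasing. So we may check (12) at any upper bound for t. We always have t < h(D) ≤ 2.

To bound Δ, use (11) and B ≥ d² to get

$$\Delta\le-Ad^2+2(b+\xi)d+\xi^2-b^2 .$$

Since −Ad²+2√(cA) d ≤ c for every c ≥ 0, it follows that

$$(b+\xi)^2\le cA\quad\Longrightarrow\quad\Delta\le c+\xi^2-b^2 . \tag{13}$$

**Case m ≥ 2.** Here A ≥ 3, and (b+ξ)² ≤ 3(b²+ξ²/2). Taking c = b²+ξ²/2 in (13) gives Δ ≤ 3ξ²/2 ≤ 3/8.

**Case m = 1.** Put η = |Im e|. We have A ≥ b²+2x₁ ≥ b²+2ξ². By the Cauchy–Schwarz inequality, (b+ξ)² ≤ (3/2)A. Also

$$b^2-\xi^2=\eta^2+2\langle e',x'\rangle\ge\eta^2-\eta .$$

So (13) gives

$$\Delta\le\tfrac32+\eta-\eta^2 . \tag{14}$$

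This bound is at most 7/4, and it decreases for η ≥ 1/2.

We now show that a small η forces a small t. Let f and g be distinct digits in layer 1, with f₁ ≤ g₁. One of the digits f and f+1 has real part within 1/2 of g₁, and neither equals g. Separation therefore gives |Im f − Im g| ≥ √3/2.

By the choice of the order, all digits of F⁺ lie in layer 1 and have |Im f| ≤ η. So N = #F⁺ is finite, and

$$\eta\ge(N-1)\sqrt3/4 .$$

On the other hand λ(F⁺) ≥ 1, so (13/5)ᵗ ≤ N by Lemma 2(d). Combining these facts with (14) gives three subcases.

- If N ≤ 3, then t ≤ 5/4 and Δ ≤ 7/4.
- If N = 4, then t ≤ 3/2 and η ≥ 3√3/4, so Δ ≤ 9/8.
- If N ≥ 5, then η ≥ √3, so Δ ≤ 1/4.

The following table verifies (12) in every case.

| Case | δ | t at most | Left side at least | Right side at most |
|---|---|---|---|---|
| m ≥ 3 | 3/8 | 2 | 1+(1/2)⁴ > 1.06 | (131/128)² < 1.05 |
| m = 2 | 3/8 | 2 | 1+(3/5)⁴ > 1.12 | (25/24)² < 1.09 |
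| m = 1, N ≥ 5 | 1/4 | 2 | 1+(2/3)⁴ > 1.19 | (17/16)² < 1.13 |
| m = 1, N = 4 | 9/8 | 3/2 | 1+8/27+1/8+8/125 > 1.48 | (41/32)^{3/2} < 1.46 |
| m = 1, N ≤ 3 | 7/4 | 5/4 | 1+0.36+0.17+0.10 = 1.63 | (23/16)^{5/4} < 1.59 |

This proves (M), and with it Theorem A. ∎

## 5. Tails, and alphabets with gaps

**Proof of Corollary C.** We have sup_X‖Dφ_e‖ = (|e+½|−½)⁻². So the enumeration is by nondecreasing values of

$$|e+\tfrac12|^2=|e|^2+e_1+\tfrac14 .$$

This quantity strictly increases under e ↦ e+1. Hence every tail D satisfies D+1 ⊂ D, and Theorem A settles the complex case.

Now let O = I. If D contains no digit of norm less than 2, apply Theorem B(3). Otherwise D contains a digit with e₁ = 1 and |e|² ≤ 3, for which |e+½|² ≤ 17/4. Every digit g with g₁ ≥ 2 has |g+½|² ≥ 25/4, so it comes later and belongs to D. Thus D+D ⊂ D, and Theorem B(1) applies. ∎

The last result shows that "tail" cannot be replaced by "cofinite subset" in Corollary C. It also shows that D+1 ⊂ D cannot be replaced in Theorem A by "D+k ⊂ D for some k ∈ ℕ", since every cofinite subset of E_n has that property.

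**Proposition 6.** *For every n and O, some cofinite subset of E_n does not have full spectrum.*

*Proof.* The sum of |e|^{−2t} over E_n is finite for t > n/2 and tends to infinity as t decreases to n/2. By Lemma 2(b), Lemma 2(c) and (8), some finite G ⊂ E_n has h(G) > n/2. Choose such a G minimal under inclusion, and fix t with n/2 < t < h(G).

Every proper subset G′ of G has λ_t(G′) < 1. Put T = {e ∈ E_n : |e| > L}. For L large enough, Lemma 2(c) gives λ_t(G′∪T) < 1 for all these G′. So a subset of G∪T has dimension at least h(G) if it contains G, and at most t otherwise. The spectrum of G∪T therefore omits the interval (t,h(G)). ∎
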